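\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{example*}{Example}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\dd}{\,d}

\title{Self-dual varieties and self-dual space curves}
\author{Claude}
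\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fedorov constructed all reflexive self-dual plane curves and
proved that a curve has such a model exactly when it has a
nontrivial involution. We extend both theorems to every
dimension and codimension. Over an algebraically closed field
of characteristic not $2$, we construct all reflexive
self-dual varieties. A variety has such a model of codimension
one if and only if it has a nontrivial birational involution,
and of codimension $c\ge2$ if and only if it is birational to
a product $Y\times\Pp^{c-1}$. In characteristic $2$ the
criterion is different: every variety of even dimension is
birational to a reflexive self-dual hypersurface.

In characteristic zero we also parametrize, without
integration, all algebraic curves in $\Pp^N$ that are
projectively equivalent to their osculating duals. This solves
the algebraic form of a problem of Arnold for every $N$.
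\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Notation and conventions}
The ground field $k$ is algebraically closed and $\chr k\ne2$,
except where we say otherwise. Varieties are geometrically
integral. We write $\Pp^N=\Pp(V)$, where $N\ge2$, and put
\[
\mathcal I=\{([x],[\xi])\in\Pp(V)\times\Pp(V^\vee):\xi\cdot x=0\}.
\]
The \emph{conormal variety} $\Lambda_Z\subset\mathcal I$ of a
closed subvariety $Z\subsetneq\Pp(V)$ is the closure of the
set of pairs formed by a smooth point of $Z$ and a hyperplane
tangent to $Z$ there. It has dimension $N-1$. Over the smooth
locus of $Z$ it is the projectivization of a vector bundle of
rank $\operatorname{codim}Z$. Its image in $\Pp(V^\vee)$ is
the dual variety $Z^\vee$.

The variety $Z$ is \emph{reflexive} if interchanging the
factors turns $\Lambda_Z$ into $\Lambda_{Z^\vee}$; this always
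holds in characteristic zero. It is \emph{self-dual} if
$Z^\vee=A_*(Z)$, where $A_*$ is the projectivization of a
linear isomorphism $A:V\to V^\vee$ defined over $k$.
For symmetric $A$ we call $A_*$ a \emph{polarity}.
A subvariety is \emph{nondegenerate} if it lies in no
hyperplane. When $f$ parametrizes a hypersurface, $f^\vee$
stands for $f$ followed by the Gauss map.

Suppose that $\chr k=0$ and that $F$ is the function field of
a smooth projective curve $X$. A prime denotes the derivative
with respect to a nonconstant function. A vector $f\in F^m$ is
\emph{nondegenerate} if its entries are linearly independent
over $k$. In that case
\[
\Osc^jf=\langle f,f',\dots,f^{(j)}\rangle_F
\]
has dimension $j+1$ for $j<m$, and we let $f^\vee$ be a nonzero
vector orthogonal to $\Osc^{m-2}f$. It is given by Wronskian
minors and is unique up to a factor. For $m=N+1$, the image of
$f^\vee$ is the \emph{osculating dual} of the curve
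$f(X)\subset\Pp^N$. A nondegenerate curve is \emph{osculating
self-dual} if some $A_*$ maps it onto its osculating dual.

\subsection*{Main results}

Fedorov \cite{fedorov} recently described all reflexive
self-dual plane curves, extending a construction of Appell.
His Theorem~A obtains them from curves in $\A^2$ invariant
under a diagonal automorphism of finite order. His Theorem~B
says that their normalizations are precisely the curves with
a nontrivial involution. We refer to \cite{fedorov} for the
history of the planar problem.

In higher dimension, earlier work concerns special classes of
varieties. Smooth self-dual varieties occur in the
classifications of Ein \cite{ein} and Fedorov \cite{fedorov2}.
Popov and Tevelev \cite{popovtevelev} found self-dual closures
of nilpotent orbits, and Bourel, Dickenstein and Rittatore
\cite{bdr} characterized the toric ones.

For space curves, Arnold \cite[Problem~1994-17]{arnold} asked
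which curves are projectively equivalent to their duals. Fuchs
and Tabachnikov \cite{fuchstabachnikov} studied the real plane.
When the duality sends each point to its own osculating
hyperplane, self-duality amounts to self-adjointness, up to
sign, of a linear differential operator; see \cite{hsz}.
Curves of this kind with arbitrary normalization come from the
constructions of Bryant \cite{bryant} for $N=3,4$ and of Hano
\cite{hano} for even $N\ge4$; see also Lvovski \cite{lvovski}.
In general, the duality also moves the points of the curve.

We first extend the two theorems of \cite{fedorov} to all
varieties, and then to curves in all projective spaces.

Fix $n\ge1$. Put $i^*=n+1-i$ and $y^*=(y_n,\dots,y_1)$ for a
vector $y=(y_1,\dots,y_n)$. A \emph{type} consists of a subset
$E\subset\{1,\dots,n\}$ and roots of unity $h,h_1,\dots,h_n$
with $h_ih_{i^*}=h^2$. It determines the linear maps
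\begin{gather}
R(t,w)=(\varepsilon_1t_1,\dots,\varepsilon_nt_n,-h^2w),\qquad
\varepsilon_i=\begin{cases}h_i,&i\notin E,\\-h_{i^*},&i\in E,\end{cases}
\label{eq:R}\\
A(y_0,\dots,y_{n+1})=
(h^{-2}y_{n+1},-h_n^{-1}y_n,\dots,-h_1^{-1}y_1,y_0).
\label{eq:A}
\end{gather}
Let $D\subset\A^{n+1}_{t,w}$ be an irreducible hypersurface on
which $\dd t_1\wedge\dots\wedge\dd t_n\ne0$. Define rational
functions on $D$ by $p_i=-\frac12\,\partial w/\partial t_i$ and
\begin{equation}\label{eq:uks}
(u_i,\kappa_i)=\begin{cases}(t_i,p_i),&i\notin E,\\(-p_i,t_i),&i\in E,\end{cases}
\qquad s=w-2\sum_{i\in E}u_i\kappa_i,
\end{equation}
and define $f_D:D\dashrightarrow\Pp^{n+1}$ by
\begin{equation}\label{eq:fD}
f_D=[1:x:z],\qquad x=u+\kappa^*,\qquad
z=s+u\cdot\kappa+\tfrac12(u\cdot u^*-\kappa\cdot\kappa^*).
\end{equation}

\begin{theoremA}
For a closed subvariety $Z\subsetneq\Pp^{n+1}$ of any
dimension, the following are equivalent.
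\begin{enumerate}
\item[\textup{(i)}] $Z$ is reflexive and self-dual.
\item[\textup{(ii)}] There are a type and a hypersurface $D$ as
above with $R(D)=D$, such that $f_D$ is separable onto the
closure $Z'$ of its image and $Z'$ is projectively equivalent
to $Z$.
\end{enumerate}
The roots of unity can be taken to have $2$-power order.
In \textup{(ii)} we have $(Z')^\vee=A_*(Z')$ and
$\dim Z'=\operatorname{rank}(\partial x/\partial t)$.
If this rank is $n$, then separability is automatic, $f_D$ is
birational onto $Z'$, and $f_D^\vee=A_*\circ f_D\circ R$.
\end{theoremA}

Equivalently, $D$ is the reduced preimage of a hypersurface in
the toric variety $\A^{n+1}/\langle R\rangle$. For $n=1$,
$h_1=h$ and $E=\varnothing$, formula \eqref{eq:fD} is that of
\cite[Theorem~A]{fedorov}.

A \emph{self-dual model} of a variety $X$ is a reflexive
self-dual subvariety of a projective space that is birational
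to $X$ over $k$.

\begin{theoremB}
Let $X$ be a variety of dimension $n\ge1$ over an arbitrary
field $k$, and let $c\ge1$. If $c\ge2$, assume that $k$ is
infinite.
\begin{enumerate}
\item Let $\chr k\ne2$. Then $X$ is birational to a reflexive
hypersurface self-dual under a polarity if and only if $X$ has
a nontrivial birational involution. For each such involution
$\sigma$, the birational map $f$ and the polarity $\rho$ can be
chosen so that $f^\vee=\rho\circ f\circ\sigma$.
If $k$ is algebraically closed, or $X_{\bar k}$ is not ruled,
the words ``under a polarity'' may be omitted.
\item Let $\chr k\ne2$ and $c\ge2$. Then $X$ has a self-dual
model of codimension $c$ if and only if $X$ is birational to
$Y\times\Pp^{c-1}$ for some variety $Y$.
\item Let $\chr k=2$. Then $X$ has a self-dual model of
codimension $c$ if and only if $X$ is birational to
$Y\times\Pp^{c-1}$ for some variety $Y$ of even dimension.
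\end{enumerate}
In \textup{(2)} and \textup{(3)} the model can be chosen
self-dual under a polarity.
\end{theoremB}

Since $Y\times\Pp^{c-1}$ has an involution for $c\ge2$, we
conclude that \emph{over an algebraically closed field of
characteristic not $2$, a variety has a self-dual model in some
projective space if and only if it has a nontrivial birational
involution}. Part~(1) contains \cite[Theorem~B]{fedorov},
because a smooth projective curve is either a conic or not
geometrically ruled.

Now let $\chr k=0$, let $\sigma$ be an automorphism of finite
order of a smooth projective curve $X$, and put $F=k(X)$ and
$m=\lceil N/2\rceil$. An \emph{admissible system} consists of
vectors $a,b\in F^m$ such that
\begin{equation}\label{eq:pairs}
a_i\circ\sigma=h_ib_i,\qquad b_i\circ\sigma=h_ia_i
\end{equation}
for some roots of unity $h_i$, and an $m\times m$ matrix $M$
over $F$, subject to the following conditions.
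For $N=2m$, the vector $a'$ is nondegenerate and
$\dd M_{ij}=b_i\dd a_j$; we then put
\begin{equation}\label{eq:even}
f=[\alpha:a\cdot\alpha:M\alpha],\qquad\alpha=(a')^\vee.
\end{equation}
For $N=2m-1$, the vector $a$ is nondegenerate, $a_1=b_1=1$, and
$\dd M_{ij}=b_ia_j\,\omega$ for a nonzero rational $1$-form
$\omega$ that is an eigenvector of $\sigma^*$; we then put
\begin{equation}\label{eq:odd}
f=[\alpha:M\alpha],\qquad\alpha=a^\vee.
\end{equation}

\begin{theoremC}
Let $\chr k=0$ and $N\ge2$. A curve in $\Pp^N$ is nondegenerate
and osculating self-dual if and only if it is projectively
equivalent to the image of \eqref{eq:even} or \eqref{eq:odd}
for some $(X,\sigma)$ and some admissible system.

Up to adding a constant matrix to $M$, the admissible systems
on $(X,\sigma)$ are exactly those produced by the procedure of
Section~\ref{sec:solve}. This procedure uses only field
operations and differentiation. Its input consists of $N$
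eigenfunctions of $\sigma$, restricted only by their
eigenvalues and the nondegeneracy conditions above.
\end{theoremC}

Thus no period conditions have to be solved, whatever the
genus of $X$.

\begin{theoremD}
Let $\chr k=0$ and $N\ge2$, and let $\sigma$ be an automorphism
of finite order of a smooth projective curve $X$. The following
are equivalent.
\begin{enumerate}
\item There is a morphism $f:X\to\Pp^N$, birational onto a
nondegenerate curve, with $f^\vee=A_*\circ f\circ\sigma$ for
some $A$.
\item $N\ge3$, or $\sigma$ has even order, or $X\simeq\Pp^1$.
\end{enumerate}
\end{theoremD}

Some questions are not settled here. For $c\ge3$, the models
used to prove Theorem~B are cones lying in a linear subspace.
In characteristic zero one more factor $\Pp^1$ gives
nondegenerate models (Remark~\ref{rem:nondeg}), and we do not
know when it is needed. We do not know whether the last
sentence of Theorem~B(1) holds without its hypothesis.
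Theorem~C treats algebraic curves, and does not address smooth
real curves in Arnold's problem.

Theorem~A is proved in Section~1, Theorem~B in Section~2, and
Theorems~C and~D in Section~3. The proofs of Theorem~A and
Theorem~B(1) build on the coordinates and the primitive element
argument that Fedorov used for $n=1$.

\section{Contact automorphisms and self-dual varieties}

\subsection{Automorphisms of the incidence variety}
For $g\in\operatorname{GL}(V)$ and an isomorphism
$A:V\to V^\vee$, define automorphisms of $\mathcal I$ by
\[
\widehat g([x],[\xi])=([gx],[(g^\vee)^{-1}\xi]),\qquad
T_A([x],[\xi])=([A^{-1}\xi],[A^\vee x]).
\]
Together they form a linear algebraic group with two
components. The identity component is $\PGL(V)$, and the other
consists of the $T_A$. We have $T_A^2=\widehat G$, where
$G=A^{-1}A^\vee$.

The equality $T_A(\Lambda_Z)=\Lambda_Z$ says that interchanging
the factors turns $\Lambda_Z$ into $\Lambda_{A_*(Z)}$. Hence,
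over any field,
\begin{equation}\label{eq:criterion}
T_A(\Lambda_Z)=\Lambda_Z\iff
Z\text{ is reflexive and }Z^\vee=A_*(Z).
\end{equation}

\begin{lemma}\label{lem:normal}
Suppose that a closed subset $\Lambda\subset\mathcal I$ is
preserved by some $T_A$. Then $A$ can be chosen so that $T_A$
has $2$-power order and, in a suitable basis $e_0,\dots,e_N$,
\[
Ae_i=a_ie_{N-i}^\vee,
\]
where each $a_i/a_{N-i}$ is a root of unity of $2$-power order.
\end{lemma}

\begin{proof}
The stabilizer of $\Lambda$ is a closed subgroup, so it contains
the semisimple part $\theta$ of $T_A$. Since $\chr k\ne2$, the
unipotent part lies in $\PGL(V)$, so $\theta\notin\PGL(V)$.
The closure of $\langle\theta\rangle$ is diagonalizable, and
its elements of finite order are dense in it. One of them
therefore lies outside $\PGL(V)$. An odd power of this element
has $2$-power order, and we take it as the new $T_A$.

Put $\beta(x,y)=Ax\cdot y$. Then $\beta(y,x)=\beta(Gx,y)$, so
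$G$ preserves $\beta$. Some power $G^{2^r}$ is scalar, and this
scalar must be $\pm1$. Thus $G$ has $2$-power order and is
diagonalizable. Its eigenspaces $V_\lambda$ and $V_\mu$ are
orthogonal unless $\lambda\mu=1$. The form $\beta$ is symmetric
on $V_1$ and alternating on $V_{-1}$. Choose hyperbolic bases
of these two spaces, with one additional vector if $\dim V_1$
is odd. For $\lambda\ne\pm1$, choose dual bases of $V_\lambda$
and $V_{1/\lambda}$. In a suitable order these vectors make $A$
antidiagonal, and the ratios $a_i/a_{N-i}$ are eigenvalues
of $G$.
\end{proof}

\subsection{Diagonalizing coordinates}
Let $N=n+1$. Consider the chart of $\mathcal I$ formed by the
pairs
\begin{equation}\label{eq:chart}
\bigl([1:x:z],\,[x\cdot v-z:-v:1]\bigr),\qquad
x,v\in\A^n,\quad z\in\A^1.
\end{equation}
The form $\dd z-v\cdot\dd x$ vanishes on every conormal variety.
If $A$ is given by \eqref{eq:A}, then $T_A$ acts by
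\[
x_i\mapsto h_iv_{i^*},\qquad v_{i^*}\mapsto h_ix_i,\qquad
z\mapsto h^2(x\cdot v-z).
\]
Put
\[
u=\frac{x+v^*}2,\qquad\kappa=\frac{x^*-v}2,\qquad
s=z-\frac{x\cdot v}2-u\cdot\kappa.
\]
Then $v=u^*-\kappa$, and $x,z$ are given by \eqref{eq:fD}.
In these coordinates $T_A$ acts by
\[
u_i\mapsto h_iu_i,\qquad\kappa_i\mapsto-h_{i^*}\kappa_i,\qquad
s\mapsto-h^2s.
\]
For any subset $E$, the relations \eqref{eq:uks} define a further
coordinate system $(t,w,p)$ on the chart. Substitution gives
\begin{equation}\label{eq:contact}
\dd z-v\cdot\dd x=\dd s+2\kappa\cdot\dd u=\dd w+2p\cdot\dd t,
\end{equation}
and $T_A$ acts by
\begin{equation}\label{eq:diag}
(t,w)\mapsto R(t,w),\qquad p_i\mapsto-h^2\varepsilon_i^{-1}p_i.
\end{equation}

We shall repeatedly use the following fact. If $K$ is a finite
separable extension of $k(t_1,\dots,t_n)$, then the derivations
$\partial/\partial t_i$ of $K$ preserve every intermediate field.
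This follows from the uniqueness of the extension of a
derivation.

\subsection{Construction of all reflexive self-dual varieties}

\begin{proof}[Proof of Theorem~A]
Let $D$ be $R$-invariant. The functions $(t,w,p)$ map $D$
birationally onto an $n$-dimensional subvariety
$\Lambda\subset\mathcal I$, whose first projection is $Z'$.
By the chain rule, $p_i\circ R=-h^2\varepsilon_i^{-1}p_i$.
So this map intertwines $R$ with $T_A$ by \eqref{eq:diag}, and
$T_A(\Lambda)=\Lambda$. By \eqref{eq:contact}, we have
$\dd z=v\cdot\dd x$ on $\Lambda$.

If $f_D$ is separable, its differential at a general point is
onto the tangent space of $Z'$. Hence the hyperplane in
\eqref{eq:chart} is tangent to $Z'$. This gives
$\Lambda\subset\Lambda_{Z'}$, and equality holds by dimension.
Now \eqref{eq:criterion} shows that $Z'$ is reflexive and
$(Z')^\vee=A_*(Z')$. The formula for $\dim Z'$ follows from
$\dd z=v\cdot\dd x$.

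If $\partial x/\partial t$ has rank $n$, then $k(D)/k(x)$ is
finite and separable, so $f_D$ is separable and $Z'$ is a
hypersurface. The projection $\Lambda_{Z'}\to Z'$ is then
birational. Comparing first components in
$T_A\circ(f_D,f_D^\vee)=(f_D,f_D^\vee)\circ R$ gives
$f_D^\vee=A_*\circ f_D\circ R$.

Conversely, let $Z$ be reflexive and self-dual, and apply
Lemma~\ref{lem:normal} to $\Lambda_Z$. A point is not self-dual,
so some homogeneous coordinate $y_i$ with $i\ne N-i$ is not
identically zero on $Z$. After permuting the pairs
$\{e_i,e_{N-i}\}$ and the vectors within a pair, we may assume
that $i=0$. By invariance under $T_A$, the last dual coordinate
is not identically zero on $\Lambda_Z$ either. Thus $\Lambda_Z$
meets the chart \eqref{eq:chart}.

Choose roots of unity of $2$-power order satisfying
\[
h^2=a_0/a_{n+1},\qquad h_{i^*}/h_i=a_i/a_{i^*},\qquad
h_ih_{i^*}=h^2.
\]
Rescaling the basis multiplies $a_i$ and $a_{N-i}$ by an
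arbitrary common factor, so we may assume that $A$ is
\eqref{eq:A}.

Put $K=k(\Lambda_Z)$. Choose a maximal set of indices for which
the $\dd u_i$ are linearly independent in $\Omega_{K/k}$, and
let $E$ be its complement. We claim that $\dd t_1,\dots,\dd t_n$
is a basis of $\Omega_{K/k}$. (This is the usual lemma on
coordinate Lagrangian subspaces \cite[\S41]{mechanics}.)
Let $\partial$ be a derivation that kills all $t_i$. By
maximality it kills all $u_i$. By \eqref{eq:contact} we have
$\sum\dd\kappa_i\wedge\dd u_i=0$, and contraction with
$\partial$ gives
\[
\sum_{i\notin E}(\partial\kappa_i)\dd u_i=0.
\]
Hence $\partial\kappa=0$, and then $\partial s=0$. Thus
$\partial=0$, which proves the claim.

It follows that $K/k(t)$ is finite and separable. By
\eqref{eq:contact}, the function
$p_i=-\frac12\,\partial w/\partial t_i$ belongs to $k(t,w)$.
So $(t,w)$ maps $\Lambda_Z$ birationally onto a hypersurface
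$D$, which is $R$-invariant by \eqref{eq:diag}. The map $f_D$
corresponds to the projection $\Lambda_Z\to Z$. This is
generically a projective bundle, and hence is separable.
\end{proof}

\section{Birational types of self-dual varieties}

In this section the field $k$ is arbitrary. We use the
following form of the primitive element theorem. Suppose that
$F/K$ is finite and separable, $K$ is infinite, and a
$K$-subspace $U\subset F$ generates $F$ as a field. Then a
single element of $U$ generates $F$. Indeed, any two distinct
$K$-embeddings of $F$ into $\overline K$ agree only on a proper
subspace of $U$.

\subsection{Hypersurfaces}

\begin{lemma}\label{lem:quadric}
Let $\chr k\ne2$, and let $Z\subset\Pp(V)$ be a hypersurface.
If $T_A$ fixes $\Lambda_Z$ pointwise, then $Z$ is a quadric.
\end{lemma}

\begin{proof}
The tangent hyperplane at a general point $[x]$ is $[Ax]$, so
the quadratic form $q(x)=Ax\cdot x$ vanishes on $Z$. Suppose
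that $q=0$. Then $A$ is a symplectic form. The $1$-form
$Ax\cdot\dd x$ vanishes on the affine cone over $Z$, and so
does its differential. The tangent hyperplanes of the cone are
therefore isotropic, which is impossible since $\dim V\ge3$.
Hence $q\ne0$. As $Z$ is self-dual, it is not a hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~B(1)]
Let $\sigma$ be a nontrivial involution of $F=k(X)$. The
extension $F/F^\sigma$ is separable, so there are invariant
functions $u_1,\dots,u_n$ whose differentials form a basis of
$\Omega_{F/k}$. Then $F/k(u)$ is finite and separable. The
anti-invariant functions form a $k(u)$-subspace that generates
$F$. Thus $F=k(u,s)$ for some anti-invariant $s$.

We take $h=h_i=1$, $E=\varnothing$ and $(t,w)=(u,s)$, and
arrange that $\partial x/\partial u$ is invertible. Let $k_0=k$
in characteristic zero, and $k_0=k(u_1^p,\dots,u_n^p)$ in
characteristic $p$. This is an infinite subfield of $k(u)$
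killed by all $\partial/\partial u_i$. Replace $s$ by
$\lambda s$ with $\lambda\in k_0^\times$. It is still an
anti-invariant generator, and
\[
\det\frac{\partial x}{\partial u}=
\det\Bigl(\delta_{ij}-\frac\lambda2\,
\frac{\partial^2s}{\partial u_{i^*}\partial u_j}\Bigr).
\]
The right side is a polynomial in $\lambda$ with constant term
$1$, so it is nonzero for a suitable $\lambda$.

The map $f$ in \eqref{eq:fD} is defined over $k$. By Theorem~A
over $\bar k$, it is birational onto a reflexive hypersurface
and $f^\vee=A_*\circ f\circ\sigma$. Here $A$ is symmetric and
defined over $k$.

Conversely, let $Z$ be a hypersurface birational to $X$ with
$T_A(\Lambda_Z)=\Lambda_Z$. Since $\Lambda_Z\to Z$ is
birational, $T_A$ induces a birational automorphism $\tau$ of
$X$. We claim that $\tau$ may be assumed to have finite order.
If $A$ is symmetric, then $\tau^2=\id$. If $k$ is algebraically
closed, we use Lemma~\ref{lem:normal}. Suppose that
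$X_{\bar k}$ is not ruled. A variety on which a linear
algebraic group of positive dimension acts faithfully is ruled
\cite{matsumura}. So the stabilizer of $Z$ in $\PGL(V)(\bar k)$
is finite, and it contains $T_A^2$. This proves the claim.

If the order of $\tau$ is even, one of its powers is a
nontrivial involution. If it is odd, then an odd power of $T_A$
fixes $\Lambda_Z$ pointwise. This power is of the form
$T_{A'}$, so $Z$ is a quadric by Lemma~\ref{lem:quadric}.
Reflection in a nonisotropic vector of $V$ is then a nontrivial
involution of $Z$ over $k$.
\end{proof}

\subsection{Varieties with small dual}
It is classical that a variety with small dual is covered by
linear spaces. We need a subfamily of these spaces that fibres
the variety birationally. It comes from the duality between
projections and linear sections.

\begin{proposition}\label{prop:ruled}
Let $k$ be infinite, of any characteristic, and let
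$Z\subsetneq\Pp(V)$ be reflexive with
$\operatorname{codim}Z^\vee=\delta+1$. Then $Z$ is birational
to $Y\times\Pp^\delta$ for some variety $Y$.
\end{proposition}

\begin{proof}
Put $c=\operatorname{codim}Z$. For a smooth point $x\in Z$, let
$T_x\subset V$ be the tangent space of the affine cone. Let
$\Lambda^\circ\subset\Lambda_Z$ be the dense open set lying
over the smooth loci of both $Z$ and $Z^\vee$.

Consider the subspaces $W\subset V$ of dimension $c-1$ for
which there is a smooth point $x$ with $W\cap T_x=0$ and
$(x,W+T_x)\in\Lambda^\circ$. They form an open subset of the
Grassmannian. It is nonempty: for $(x,\xi)\in\Lambda^\circ$,
take a complement of $T_x$ in $\ker\xi$. As $k$ is infinite, we
can choose such a $W$ over $k$.

Let $U$ be the subscheme of $\Lambda^\circ$ given by the
equations $\xi|_W=0$ and the open condition $W\cap T_x=0$.
These are $c-1$ independent linear equations on the fibres
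$\Pp^{c-1}$ of $\Lambda_Z\to Z$. Hence $U$ projects
isomorphically onto a nonempty open subset of $Z$.

By reflexivity, $\Lambda_Z$ is a Zariski locally trivial
$\Pp^\delta$-bundle over $(Z^\vee)_{\mathrm{sm}}$. The scheme
$U$ is open in the restriction of this bundle to the subscheme
$Y_0=(Z^\vee)_{\mathrm{sm}}\cap\Pp(W^\perp)$. The image $Y$ of
$U$ is open in $Y_0$, and $U\to Y$ is faithfully flat. So $Y$
is geometrically integral, and $U$ is birational to
$Y\times\Pp^\delta$.
\end{proof}

\subsection{Self-dual models of higher codimension}
The next construction comes from Lie sphere geometry, where a
hypersurface is represented by a family of lines on a quadric
\cite{cecil}. The union of these lines turns out to be
self-dual.

\begin{proposition}\label{prop:codim2}
Let $\chr k\ne2$, and let $Y$ be a variety of dimension
$r\ge1$. Then $Y\times\Pp^1$ is birational to a nondegenerate
reflexive subvariety of $\Pp^{r+3}$ that is self-dual under a
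polarity.
\end{proposition}

\begin{proof}
Write $k(Y)=k(t,s)$, where $t=(t_1,\dots,t_r)$ is a separating
transcendence basis. We may assume $s\notin k[t]$, taking
$s=1/t_1$ if $k(Y)=k(t)$. Put $p_i=\partial s/\partial t_i$.
On $V=k^2\oplus k^r\oplus k^2$ consider the symmetric form
\[
B\bigl((\alpha,y,\beta),(\tilde\alpha,\tilde y,\tilde\beta)\bigr)
=y\cdot\tilde y-\alpha\cdot\tilde\beta-\tilde\alpha\cdot\beta.
\]
The vectors
\[
l_1=(1,0;\ t;\ \tfrac12t\cdot t,\ s),\qquad
l_2=(0,1;\ p;\ t\cdot p-s,\ \tfrac12p\cdot p)
\]
span an isotropic plane $L$, and
$B(l_2,\dd l_1)=p\cdot\dd t-\dd s=0$. Differentiating
$B(l_i,l_j)=0$, we obtain
\begin{equation}\label{eq:horizontal}
B(l_i,\dd l_j)=0\qquad\text{for all }i,j.
\end{equation}
Let $Z$ be the closure of the image of $f=[l_1+\lambda l_2]$,
where $\lambda$ is a coordinate on $\Pp^1$.

Among the affine coordinates of $f$ are $\lambda$,
$y=t+\lambda p$ and $S=s+\frac12\lambda\,p\cdot p$.
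Since $\det(I+\lambda\,\partial p/\partial t)\ne0$, the
functions $\lambda,y$ form a separating transcendence basis of
$k(Y)(\lambda)$. Moreover,
\[
\dd S=p\cdot\dd y-\tfrac12(p\cdot p)\dd\lambda.
\]
Hence $k(Z)$ contains $p=\partial S/\partial y$, and therefore
also $t$ and $s$. Thus $f$ is birational onto $Z$.

At a general point of $L$, the tangent space of the cone over
$Z$ has dimension $r+2$. By \eqref{eq:horizontal} it lies in
$L^\perp$, so it equals $L^\perp$. Consequently $\Lambda_Z$ is
the closure of the set of pairs $([l],[B(\tilde l,\cdot)])$,
where $l$ and $\tilde l$ lie in the same plane $L$. This set is
symmetric in $l$ and $\tilde l$, so \eqref{eq:criterion}
applies.

Finally, the functions $1,t_1,\dots,t_r,t\cdot t,s$ are
linearly independent. So the values of $l_1$ span the
hyperplane $\alpha_2=0$, which does not contain $l_2$.
Hence $Z$ is nondegenerate.
\end{proof}

Let $Z_i\subset\Pp(V_i)$, $i=1,2$, be reflexive and self-dual
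under $A_i$, in any characteristic. The affine cone over their
\emph{join} in $\Pp(V_1\oplus V_2)$ is the product of their
cones. The conormal bundle of a product is the product of the
conormal bundles. By \eqref{eq:criterion}, the join is
therefore reflexive and self-dual under $A_1\oplus A_2$.
It is birational to $Z_1\times Z_2\times\Pp^1$, and its
codimension is the sum of the two codimensions.

A maximal isotropic subspace of a hyperbolic symmetric form
gives a self-dual linear space $\Pp^{j-1}\subset\Pp^{2j-1}$.
Taking the join with it raises the codimension by $j$ and
multiplies the birational type by $\Pp^j$.

\begin{proof}[Proof of Theorem~B(2)]
A self-dual variety of codimension $c$ has a dual of
codimension $c$, so necessity follows from
Proposition~\ref{prop:ruled}. Conversely, if $Y$ is a point,
take $\Pp^{c-1}\subset\Pp^{2c-1}$. Otherwise take the variety
of Proposition~\ref{prop:codim2} and, if $c\ge3$, its join with
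$\Pp^{c-3}\subset\Pp^{2c-5}$.
\end{proof}

\begin{remark}\label{rem:nondeg}
If $\chr k=0$ and $c\ge3$, then $Y\times\Pp^c$ has a
nondegenerate self-dual model of codimension $c$. To see this,
let $\nu$ parametrize the rational normal curve in $\Pp^{2j}$,
and let $Z_j$ be the union of the spaces $\Pp(\Osc^{j-1}\nu)$.
The tangent space of its cone is $\Osc^j\nu$. This is the
orthogonal complement of $\Osc^{j-1}\nu$ for the
$\operatorname{SL}_2$-invariant symmetric form, and it
determines the point of the curve. As in
Proposition~\ref{prop:codim2}, it follows that $Z_j$ is
self-dual and rational, of dimension and codimension $j$.
If $Y$ is a point, take $Z_c$. Otherwise take the join of
$Z_{c-2}$ with the variety of Proposition~\ref{prop:codim2}.
\end{remark}

\subsection{Characteristic two}

\begin{proof}[Proof of Theorem~B(3)]
Let $Z\subset\Pp^N$ be a self-dual model of codimension $c$.
Then $X$ is birational to $Y\times\Pp^{c-1}$; this is trivial
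for $c=1$ and is Proposition~\ref{prop:ruled} for $c\ge2$.
We must show that $\dim Y=N-1-2(c-1)$ is even. We use the fact
that Hessians are alternating in characteristic $2$, as in
Katz \cite{katz}.

Extend scalars to $\bar k$. Let $x,\xi$ be vectors over the
function field $K$ of $\Lambda_Z$ that represent its two
projections. For every derivation $\partial$ of $K$ we have
$\xi\cdot\partial x=\partial\xi\cdot x=0$. On the
$(N-1)$-dimensional space of derivations consider the form
\[
H(\partial_1,\partial_2)=\partial_1\xi\cdot\partial_2x
=-\xi\cdot\partial_1\partial_2x.
\]
The square of a derivation is a derivation, so $H$ is
alternating and has even rank.

Let $K_1$ and $K_2$ be the kernels of the differentials of the
two projections. Both have dimension $c-1$, and
$K_1\cap K_2=0$. A derivation $\partial$ lies in the radical of
$H$ exactly when $\partial\xi$ is conormal to $Z$ at $x$.
The fibre of $\Lambda_Z\to Z$ is the projectivized conormal
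space. So this means that $\partial\xi\equiv\partial_1\xi$
modulo $\xi$ for some $\partial_1\in K_1$, that is,
$\partial\in K_1\oplus K_2$. Hence $H$ has rank $N-1-2(c-1)$,
as required.

For the converse, by taking joins with linear spaces it is
enough to realize a variety $Y$ of even dimension $n\ge2$ as a
hypersurface. Write $k(Y)=k(x,w)$ with a separating
transcendence basis $x=(x_1,\dots,x_n)$, and put
\[
z=\sum_{i\le n/2}x_ix_{i^*}+w^2.
\]
The extension $k(Y)/k(x,w^2)$ is both separable and purely
inseparable, so $[1:x:z]$ is birational onto a hypersurface
$Z$. We have $\dd z=x^*\cdot\dd x$ and $x\cdot x^*=0$.
The tangent hyperplane at $[1:x:z]$ is therefore $[z:x^*:1]$.
This is the image of the point under the symmetric map $A$
that reverses the coordinates. Thus $T_A$ fixes $\Lambda_Z$
pointwise, and \eqref{eq:criterion} applies.
\end{proof}

\section{Osculating self-dual curves}

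Here $k$ is algebraically closed of characteristic zero.
We write $a\otimes b$ for the matrix $(a_ib_j)$, and $\propto$
for proportionality over $F=k(X)$.

\subsection{From admissible systems to self-dual curves}
For vectors $f,g$ of length $N+1$, the functions
$c_{ij}=g^{(i)}\cdot f^{(j)}$ satisfy
$c_{ij}'=c_{i+1,j}+c_{i,j+1}$. So if one antidiagonal of
$(c_{ij})$ vanishes, the entries of the next agree up to sign.
For nondegenerate $f$ this gives the classical relations
\begin{equation}\label{eq:flags}
\Osc^jf^\vee=(\Osc^{N-1-j}f)^\perp,\qquad
f^{\vee\vee}\propto f.
\end{equation}
It also gives a converse. Suppose that every antidiagonal
$i+j<N$ contains a zero entry, and that the antidiagonal
$i+j=N$ contains a nonzero one. Then $(c_{ij})_{0\le i,j\le N}$
is invertible, so $f$ is nondegenerate, and $g\propto f^\vee$.

\begin{proposition}\label{prop:direct}
For an admissible system, the map $f$ is nondegenerate and
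$f^\vee=A_*\circ f\circ\sigma$ for some $A$. The function field
of its image contains the entries of $a$ and $M$.
\end{proposition}

\begin{proof}
Put $H=\operatorname{diag}(h_i)$. First let $N=2m-1$, and put
$\beta=b^\vee$ and $g=(-M^T\beta,\beta)$. Since $a$ annihilates
$\Osc^{m-2}\alpha$, and $b$ annihilates $\Osc^{m-2}\beta$, we
have
\[
f^{(j)}=(\alpha^{(j)},M\alpha^{(j)}),\qquad
g^{(j)}=(-M^T\beta^{(j)},\beta^{(j)})\qquad(j\le m-1).
\]
Thus $c_{ij}=0$ for $i,j\le m-1$. On the other hand,
$c_{m-1,m}=\beta^{(m-1)}\cdot M'\alpha^{(m-1)}$ is a nonzero
multiple of $(b\cdot\beta^{(m-1)})(a\cdot\alpha^{(m-1)})\ne0$.
Hence $f$ is nondegenerate and $g\propto f^\vee$.

Let $\sigma^*\omega=\lambda\omega$. By \eqref{eq:pairs}, we have
$\alpha\circ\sigma\propto H^{-1}\beta$ and
$M\circ\sigma=\lambda HM^TH+C$ with $C$ constant. Therefore
\[
f\circ\sigma\propto
(H^{-1}\beta,\ \lambda HM^T\beta+CH^{-1}\beta),
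\]
which is the image of $g$ under a constant invertible matrix.

Now let $N=2m$. Put $\widetilde M=a\otimes b-M^T$, so that
$\dd\widetilde M=a\otimes\dd b$. Put $\beta=(b')^\vee$ and
$g=(\widetilde M\beta,-b\cdot\beta,\beta)$. For $j\le m-1$,
\[
f^{(j)}=(\alpha^{(j)},a\cdot\alpha^{(j)},M\alpha^{(j)}),\qquad
g^{(j)}=(\widetilde M\beta^{(j)},-b\cdot\beta^{(j)},\beta^{(j)}).
\]
Modulo these vectors, $f^{(m)}$ is a nonzero multiple of
$(0,1,b)$ and $g^{(m)}$ is a nonzero multiple of $(a,-1,0)$.
It follows that $c_{ij}=0$ for $i\le m-1$ and $j\le m$, while
$c_{mm}\ne0$. Again $f$ is nondegenerate and $g\propto f^\vee$.
This time $M\circ\sigma=H\widetilde MH+C$, and
\[
f\circ\sigma\propto
(H^{-1}\beta,\ b\cdot\beta,\ H\widetilde M\beta+CH^{-1}\beta)
\]
is again the image of $g$ under a constant invertible matrix.

The subspace $\Osc^{m-1}f$ is defined over the function field
of $f(X)$. It is the graph of $M$ for odd $N$, and the graph of
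$(a,M)$ for even $N$. For odd $N$ we also have
$a_j=\dd M_{1j}/\dd M_{11}$. This proves the last assertion.
\end{proof}

\subsection{From self-dual curves to admissible systems}

\begin{proposition}\label{prop:converse}
Every nondegenerate osculating self-dual curve in $\Pp^N$ is
projectively equivalent to one given by an admissible system
on its normalization.
\end{proposition}

\begin{proof}
Let $f:X\to\Pp^N$ be the normalization map. By biduality,
$f^\vee$ is birational onto its image. So
$f^\vee=A_*\circ f\circ\sigma$ for some $A$ and some
automorphism $\sigma$ of $X$. Taking osculating duals gives
$f^\vee\circ\sigma=(A^\vee)_*\circ f$. Together these equalities
say that $T_A$ preserves the image of $(f,f^\vee)$ in
$\mathcal I$ and induces $\sigma$ on it.

By Lemma~\ref{lem:normal}, we may change $A$ and $\sigma$ so
that $\sigma$ has finite order and $A$ is antidiagonal.
Reverse the order of the last $m$ coordinates. Then
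\[
A(y_1,y_2)=(Py_2,Qy_1)\qquad\text{or}\qquad
A(y_1,y_0,y_2)=(Py_2,\gamma y_0,Qy_1),
\]
according as $N$ is odd or even. Here $y_1,y_2\in k^m$, the
matrices $P,Q$ are diagonal and invertible, and
$\gamma\in k^\times$. By \eqref{eq:flags},
\begin{equation}\label{eq:flagsym}
A\bigl(\sigma^*\Osc^jf\bigr)=(\Osc^{N-1-j}f)^\perp.
\end{equation}
Let $\alpha$ be the vector of the first $m$ coordinates of $f$.
It is nondegenerate, so $\Osc^{m-1}f$ is a graph over the first
$m$ coordinates.

Let $N=2m-1$, and write $\Osc^{m-1}f=\{(y,My)\}$.
Differentiating $f^{(j)}=(\alpha^{(j)},M\alpha^{(j)})$ gives
$M'\alpha^{(j)}=0$ for $j\le m-2$. Also $M'\ne0$, because $f$
is nondegenerate. Hence $\dd M=(b\otimes a)\,\omega$ with
$a\propto\alpha^\vee$, $b\ne0$ and $\omega\ne0$.
Equation \eqref{eq:flagsym} with $j=m-1$ reads
$P(M\circ\sigma)=-M^TQ$. Thus $M_{ij}\circ\sigma$ is a nonzero
constant multiple of $M_{ji}$.

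Choose $i$ with $b_i\ne0$. Then $\dd M_{i1}\ne0$, so
$\dd M_{1i}\ne0$ and $b_1\ne0$. We may therefore normalize
$a_1=b_1=1$, and then $\omega=\dd M_{11}$ is an eigenform.
From $a_i=\dd M_{1i}/\omega$ and $b_i=\dd M_{i1}/\omega$ we get
\begin{equation}\label{eq:weakpairs}
a_i\circ\sigma=\lambda_ib_i,\qquad b_i\circ\sigma=\mu_ia_i,
\qquad\lambda_i,\mu_i\in k^\times.
\end{equation}

Let $N=2m$, and write $\Osc^{m-1}f=\{(y,a\cdot y,My)\}$.
The first $m+1$ coordinates of $f$ are linearly independent,
so $\Osc^mf$ is spanned by $\Osc^{m-1}f$ and a vector
$(0,1,b)$. For $y=\alpha^{(j)}$ with $j\le m-1$, the vector
$(0,a'\cdot y,M'y)$ lies in $\Osc^mf$, and it is zero if
$j\le m-2$. Hence $\dd M=b\otimes\dd a$, and $a'$ annihilates
$\Osc^{m-2}\alpha$. Since $f$ is nondegenerate, $a'\ne0$.
Thus $a'\propto\alpha^\vee$, and $a'$ is nondegenerate.

By \eqref{eq:flagsym}, the space $A(\sigma^*\Osc^{m-1}f)$
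annihilates $(0,1,b)$, and the vector $A(0,1,b\circ\sigma)$
annihilates $\Osc^{m-1}f$. These conditions give
$\gamma\,(a\circ\sigma)=-Qb$ and $P(b\circ\sigma)=-\gamma a$.
So \eqref{eq:weakpairs} holds in this case too.

Rescaling the last $m$ coordinates rescales the $b_i$ and the
rows of $M$. We can thus arrange that $\lambda_i=\mu_i$ for all
$i$; for odd $N$ no change is needed when $i=1$. The common
value $h_i$ is a root of unity, since
$a_i\circ\sigma^2=h_i^2a_i$. The system is now admissible, and
by biduality $f$ is given by \eqref{eq:even} or \eqref{eq:odd}.
\end{proof}

\subsection{Solution without integration}\label{sec:solve}
A function or form has \emph{weight} $\lambda$ if $\sigma^*$
multiplies it by $\lambda$; zero has every weight. We write
$\equiv$ for equality modulo exact forms. The basic tool is
repeated integration by parts.

\begin{lemma}\label{lem:parts}
Let $\theta_1,\dots,\theta_r$ be rational $1$-forms, linearly
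independent over $k$, of weights $\lambda_1,\dots,\lambda_r$.
Let $\eta_1,\dots,\eta_r$ be forms of weights
$\mu\lambda_1,\dots,\mu\lambda_r$. The solutions $y\in F$ of
weight $\mu$ of the system
\[
y\,\theta_i\equiv\eta_i,\qquad i=1,\dots,r,
\]
are exactly the functions $\Phi(\varphi)$, where $\varphi$ runs
over all functions of weight $\mu\lambda_r$. Here
$\Phi(\varphi)=\varphi$ and $\lambda_0=1$ for $r=0$. For $r>0$,
\[
\Phi(\varphi)=\frac{\dd\Phi_1(\varphi)+\eta_1}{\theta_1},
\]
where $\Phi_1$ is the operator for the weight $\mu\lambda_1$
and the system
\begin{equation}\label{eq:smaller}
y_1\dd q_i\equiv q_i\eta_1-\eta_i,\qquad q_i=\theta_i/\theta_1,
\qquad i=2,\dots,r.
\end{equation}
Primitives of the forms $y\theta_i-\eta_i$ are obtained from
the data by field operations and differentiation.
\end{lemma}

\begin{proof}
An exact form of a given weight has a primitive of that weight,
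by averaging over $\langle\sigma\rangle$. So the first equation
says that $y\theta_1-\eta_1=\dd y_1$ for some $y_1$ of weight
$\mu\lambda_1$. For $i\ge2$ we then have
\[
y\theta_i-\eta_i=\dd(q_iy_1)-
\bigl(y_1\dd q_i-(q_i\eta_1-\eta_i)\bigr).
\]
Hence the remaining equations are equivalent to
\eqref{eq:smaller}. The forms $\dd q_i$ have weights
$\lambda_i/\lambda_1$. They are linearly independent because
$1,q_2,\dots,q_r$ are. All assertions follow by induction on
$r$.
\end{proof}

Condition \eqref{eq:pairs} means that $a_i=u_i+\kappa_i$ and
$b_i=u_i-\kappa_i$, where $u_i$ and $\kappa_i$ have weights
$h_i$ and $-h_i$.

\medskip
\noindent\emph{The procedure for $N=2m-1$.}
Choose $u_i,\kappa_i$ freely for $2\le i\le m$, with $a$
nondegenerate. The functions $b_ia_j\pm b_ja_i$ have weights
$\pm h_ih_j$ and span the same space as the $b_ia_j$. Select a
basis $p_1,\dots,p_r$ of this space from among them, and fix a
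nonconstant invariant function $t$. The conditions on
$\omega=y\dd t$ are $y\,p_l\dd t\equiv0$ for all $l$.
Lemma~\ref{lem:parts} gives all their solutions, together with
$M$, in terms of one more eigenfunction. We keep those with
$\omega\ne0$.

\medskip
\noindent\emph{The procedure for $N=2m$.}
Here the conditions are quadratic, and we solve them one index
at a time. Suppose that $u_j,\kappa_j$ have been chosen for
$j<i$, with $b_j\dd a_l\equiv0$ for $j,l<i$. Write $u=u_i$ and
$\kappa=\kappa_i$. We have
\begin{align*}
b_i\dd a_j&=(u\dd u_j-\kappa\dd\kappa_j)-(\kappa\dd u_j-u\dd\kappa_j),\\
\dd(a_ib_j)-b_j\dd a_i&=(u\dd u_j-\kappa\dd\kappa_j)+(\kappa\dd u_j-u\dd\kappa_j),\\
b_i\dd a_i&=\dd\bigl(\tfrac12u^2-\tfrac12\kappa^2+u\kappa\bigr)-2\kappa\dd u.
\end{align*}
Let $(p_l,\tilde p_l)$ run over the pairs $(u_j,\kappa_j)$ and
$(\kappa_j,u_j)$ with $j<i$. The new conditions are
\begin{equation}\label{eq:system}
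\kappa\dd p_l\equiv u\dd\tilde p_l\quad\text{for all }l,
\qquad\kappa\dd u\equiv0.
\end{equation}
For fixed $u$ this is a linear system in $\kappa$, and the
weights are as in Lemma~\ref{lem:parts}.

\emph{Choice of $u$.} Every relation $\sum c_l\dd p_l=0$ with
constant coefficients imposes the condition
$u\sum c_l\dd\tilde p_l\equiv0$. The space of such relations is
spanned by relations among forms of a single weight. So the
forms $\sum c_l\dd\tilde p_l$ that arise span a space with a
basis of eigenforms. Lemma~\ref{lem:parts} gives all solutions
$u$ of weight $h_i$ in terms of one eigenfunction.

\emph{Choice of $\kappa$.} Once $u$ satisfies these conditions,
it suffices to keep in \eqref{eq:system} a maximal linearly
independent family of the $\dd p_l$. If $\dd u$ is outside their
span, we keep the last equation as well.

Otherwise $\dd u=\dd p$ for some $p=\sum c_lp_l$, and we claim
that the last equation follows from the others. Put
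$\tilde p=\sum c_l\tilde p_l$. The other equations give
\[
\kappa\dd u\equiv u\dd\tilde p\equiv p\dd\tilde p
\equiv\tfrac12(p-\tilde p)\dd(p+\tilde p).
\]
Now $p-\tilde p$ is a linear combination of the $b_j$, and
$p+\tilde p$ is a linear combination of the $a_j$, with $j<i$.
So the last form is exact, with a primitive given by entries of
$M$ already found. This proves the claim.

In either case Lemma~\ref{lem:parts} gives all $\kappa$ in terms
of a second eigenfunction. The three identities above then give
the new entries of $M$. After $m$ steps we keep the systems for
which $a'$ is nondegenerate.

\begin{proof}[Proof of Theorem~C]
The first assertion follows from Propositions~\ref{prop:direct}
and~\ref{prop:converse}. Each step of the two procedures gives
all solutions of the relevant equations. They use $2(m-1)+1$
and $2m$ eigenfunctions respectively, that is, $N$ in both
cases.
\end{proof}

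\begin{example*}
Take $X=\Pp^1$, $\sigma(t)=-t$, $N=3$, $a=(1,t^2+t)$,
$b=(1,t^2-t)$ and $\omega=\dd t$. Up to a projective
transformation, \eqref{eq:odd} is the quintic
\[
[\,1:t+t^2:3t^2+4t^3:5t^3+5t^4-4t^5\,].
\]
The duality exchanges its cusp at $t=-1/2$ with its point of
hyperosculation at $t=1/2$.
\end{example*}

\subsection{Normalizations}

\begin{proof}[Proof of Theorem~D]
Let $e$ be the order of $\sigma$. By Kummer theory, the
functions whose weight is a given $e$-th root of unity form a
line over $F^\sigma$. If the root is primitive, every nonzero
function on this line generates $F$ over $F^\sigma$.

Let $N\ge3$, so that $m\ge2$. Fix a nonconstant $t\in F^\sigma$,
and differentiate with respect to $t$. By the primitive element
theorem as stated in Section~2, there is an eigenfunction
$\varphi$ with $F=k(t,\varphi)$. We may assume
$\varphi\notin k[t]$, taking $\varphi=1/t$ if $F=k(t)$. Put
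\[
\begin{aligned}
a&=b=(1,t,\dots,t^{m-1}),\quad\omega=\varphi^{(2m-1)}\dd t
&&\text{if }N=2m-1,\\
a&=b=(t,\dots,t^{m-1},\varphi^{(m-1)})&&\text{if }N=2m.
\end{aligned}
\]
The form $t^j\varphi^{(r)}\dd t$ is exact for $j<r$, so these
data extend to admissible systems.

By Proposition~\ref{prop:direct}, the function field $K$ of
$f(X)$ contains $t$ and some derivative $\varphi^{(r)}$.
The normalized trace $F\to K$ commutes with differentiation.
Hence $\varphi$ differs from its normalized trace by a function
with zero $r$-th derivative, that is, by a polynomial in $t$.
Thus $\varphi\in K$, and $f$ is birational onto its image.

Let $N=2$, and suppose that $e$ is even. Choose a primitive
$e$-th root of unity $h$ and a nonzero function $u$ of weight
$h$. Choose $j$ with $h^j=-h^2$ and a nonzero generator $w_0$
of $F^\sigma$ over $k(u^e)$. Then $s=u^jw_0$ has weight $-h^2$,
and $F=k(u,s)$. Apply Theorem~A with $n=1$, $h_1=h$ and
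$E=\varnothing$ to the image of $(u,s)$. The function $x$ is
nonconstant, because $x\circ\sigma=hv$ and $x+v=2u$. So we
obtain the required $f$; its image is self-dual and hence is
not a line.

If $N=2$ and $X\simeq\Pp^1$, embed $X$ as a conic. The conic is
self-dual, and $\sigma$ extends to a projective transformation,
so (1) holds.

Finally, suppose that (1) holds with $N=2$ and $e$ odd. Then
$T_A$ induces $\sigma$ on the conormal curve of $f(X)$, so
$T_A^e$ fixes this curve pointwise. By Lemma~\ref{lem:quadric},
$f(X)$ is a conic, and $X\simeq\Pp^1$.
\end{proof}

\end{document}
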